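\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Charging Energy Level Statistics of Strongly Disordered Quantum Dots: the Crossover Law and its Two Exponential Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the charging energy level statistics of a strongly disordered classical quantum dot, using exact ground states and the unscreened Coulomb interaction. For an $L\times L$ dot with disorder strength $W$, the parameter that survives at large $L$ is $\kappa=L/W$, the ratio of the Coulomb energy across the dot to the bare level spacing $s$. We prove that, over an explicit range of fillings, the distribution of the addition energy difference $\Delta_2/s$ converges to a law $P_\kappa$. This law is Poisson for $\kappa=0$. Poisson statistics therefore set in at $W\sim L$, well below the earlier estimate $W\sim L^2$. For every $\kappa>0$ both tails of $P_\kappa$ are exponential, with the same decay constant. The positive tail is $x^{\pi\kappa^2}e^{-x}$ up to constant factors. The negative tail comes from clusters that take up several electrons at once. We also give a closed formula for the probability of a peak-free interval, with a relative error $O(\kappa^3)$ that is uniform in the length of the interval.
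\end{abstract}

\section{Introduction}\label{sec:introduction}

Coulomb blockade gives direct access to the ground state energies $E_G(N)$ of a small interacting system. Successive conductance peaks are normally separated by
\[
\Delta_2(N)=E_G(N+1)-2E_G(N)+E_G(N-1).
\]
The distribution of this quantity over $N$ and over the disorder is called the charging energy level statistics (CELS). Measured distributions are roughly Gaussian, with broader tails, and do not have the shape predicted by random matrix theory \cite{sivan,patel}. Hartree-Fock calculations trace the Gaussian shape to the interaction \cite{cohen}.

At strong disorder the electrons are localized and the dot is a small Coulomb glass \cite{es}. Koulakov, Pikus and Shklovskii \cite{kps} simulated this system. They found fluctuations of $\Delta_2$ comparable to its mean, and a distribution that terminates at a positive value. By treating the levels inside the Coulomb gap as independent, they obtained a Gaussian decay over a range of large $\Delta_2$. Lee, Jeon and Choi \cite{lee} followed the distribution numerically as the disorder is varied.

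Tsau, Nghiem, Joynt and Halley \cite{tsau} organized the different regimes into a ``statistics plot'' in the plane of disorder $W$ and hopping $t$. Their main new finding, obtained at $t=0$ on a $20\times20$ lattice, was a two-sided exponential distribution between the Gaussian and Poisson regimes. They offered an explanation that they described as speculative. They estimated that Poisson statistics begin when $W$ is of the order of the number of sites $N_s$, and they left the form of this last crossover open.

A tail that is exponential on both sides requires $\Delta_2<0$ to occur. Raikh, Glazman and Zhukov \cite{raikh} showed that this happens in four-site clusters when a gate screens the interaction. Di Marino, Lewin and Nenna \cite{dln} found a six-site example with the pure Coulomb interaction. These works do not give the tail of the distribution in a large dot.

Three questions thus remain. Where does the crossover to Poisson statistics lie? Does it have a limiting form? Are its tails really exponential, and with what decay constants? We answer them for $t=0$, with proofs and with no Hartree or single-electron approximation. Sec.~\ref{sec:model} defines the model and states the results, and Sec.~\ref{sec:calc} proves them. Their consequences for the statistics plot are drawn in Sec.~\ref{sec:phase} and for experiment in Sec.~\ref{sec:experiments}. Sec.~\ref{sec:conclusion} concludes.

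\section{Model}\label{sec:model}

We use the classical Hamiltonian of Ref.~\cite{tsau},
\begin{equation}
\mathcal H=\sum_i u_in_i+\sum_{i<j}\frac{n_in_j}{|R_i-R_j|},\qquad n_i\in\{0,1\},
\end{equation}
on a square lattice of $N_s=L^2$ sites. The $u_i$ are independent and uniform on $[-W/2,W/2]$. The lattice constant $a$ and the energy $e^2/a$ are set to one. Put
\[
s=W/N_s,\qquad \kappa_L=L/W,\qquad r_i=R_i/L\in\Omega=[0,1]^2 .
\]
In units of $s$, two electrons at scaled distance $r$ repel with energy $\kappa_L/r$. We let $L\to\infty$ with $\kappa_L\to\kappa\in[0,\infty)$.

Let $G$ be the integral operator on $\Omega$ with kernel $1/|r-r'|$. It is positive, so the Thomas-Fermi equation
\begin{equation}\label{eq:tf}
\psi+\kappa G\psi=1
\end{equation}
has a unique solution. We show below that $0<\psi\le1$. Define $\bar\psi=\int_\Omega\psi$ and $\nu_*=\bar\psi/\max\psi$. Since $\langle1,G1\rangle<3$, we have $\nu_*\ge\bar\psi\ge1/(1+3\kappa)$, and $\nu_*=1$ at $\kappa=0$. At fillings below $\nu_*$ the local Fermi level lies inside the band throughout the dot.

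Fix $0<\nu_1<\nu_2<\nu_*$. As in Ref.~\cite{tsau}, we average over both the disorder and the particle number. Let $P^{(L)}$ be the law of $\Delta=\Delta_2(N)/s$, with $N$ uniform in $[\nu_1N_s,\nu_2N_s]$. Let $\Phi^{(L)}(x)$ be the probability that the ground state of $\mathcal H-\mu N$ does not change when $\mu$ is raised by $xs$. Here $\mu=(\alpha-\frac12)W$ with $\alpha\bar\psi\in[\nu_1,\nu_2]$, and $\alpha\bar\psi$ is the corresponding filling. Finally, define
\begin{equation}\label{eq:D}
D(x)=\int_0^x dy\iint_{\Omega\times\Omega}\Big(\frac{\kappa}{|r-r'|}-y\Big)_+d^2r\,d^2r'.
\end{equation}
The distance $\rho$ between two random points of $\Omega$ has density $2\rho(\pi-4\rho+\rho^2)$ for $\rho\le1$. Hence
\begin{equation}\label{eq:Dprime}
D'(x)=\frac{\pi\kappa^2}{x}-\frac{4\kappa^3}{3x^2}+\frac{\kappa^4}{6x^3}\qquad(x\ge\kappa),
\end{equation}
so that $D(x)=\pi\kappa^2\ln x+O(1)$ at large $x$.

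\begin{theorem}
(a) $P^{(L)}$ converges weakly to a probability law $P_\kappa$ that depends only on $\kappa$. The law $P_0$ is Poisson, with density $e^{-x}$ on $x>0$.

(b) $\Phi^{(L)}(x)$ converges to a limit $\Phi_\kappa(x)$, and
\begin{equation}\label{eq:gap}
|\ln\Phi_\kappa(x)+x-D(x)|\le R(\kappa)\qquad\text{for all }x>0 .
\end{equation}
Here $R(\kappa)$ is finite for every $\kappa$, and $R(\kappa)=O(\kappa^3)$ as $\kappa\to0$.

(c) For every $\kappa>0$ there are constants $c,C>0$ such that, for large $x$,
\begin{align}
c\,x^{\pi\kappa^2}e^{-x}&\le P_\kappa(\Delta>x)\le C\,x^{\pi\kappa^2}e^{-x},\label{eq:right}\\
c\,x^{\pi\kappa^2-5}e^{-x}&\le P_\kappa(\Delta<-x)\le e^{-x+o(x)}.\label{eq:left}
\end{align}
\end{theorem}

The two tails decay at the same rate for a simple reason. A large positive $\Delta_2$ requires a gap of that size in the one-electron spectrum. A cluster that accepts electrons in pairs makes $\Delta_2$ negative, but the odd electron can always be placed elsewhere in the dot. A large negative $\Delta_2$ therefore requires an equally large gap. The power $x^{\pi\kappa^2}$ appears because opening a gap removes electron-hole pairs that would otherwise make the state unstable.

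\section{Analytical Calculations}\label{sec:calc}

The constants $c,C$ may depend on $\nu_1,\nu_2$ and on an upper bound $\bar\kappa\ge1$ for the $\kappa_L$. We write $\kappa$ for $\kappa_L$ where no confusion can arise, and we ignore ties, which have probability zero.

\subsection{Reduction to a Poisson process}

Let $\phi_i=\sum_{j\ne i}n_j/|R_i-R_j|$. Call a configuration $n$ \emph{consistent} at $\mu$ if its filled sites are exactly those with Hartree energy $u_i+\phi_i<\mu$. The ground state of $\mathcal H-\mu N$ is consistent at $\mu$. The ground state at fixed $N$ is consistent at every $\mu$ between its highest filled and lowest empty Hartree level.

\begin{lemma}\label{lem:tf}
The function $\psi$ is continuous and $0<\psi\le1$. There is an event $\mathcal G$, of probability at least $1-e^{-L}$, with the following property. Take any sequence of disorder realizations in $\mathcal G$ and of configurations $n$ consistent at $\mu$, and let $0<\alpha\bar\psi<\nu_*$. If either $\mu/W+\frac12\to\alpha$ or $N/N_s\to\alpha\bar\psi$, then both hold. Moreover $n\to\alpha\psi$ weakly, and $(\mu-\phi_i)/W+\frac12-\alpha\psi(r_i)\to0$ uniformly in $i$.
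\end{lemma}

\begin{proof}
Continuity follows from Eq.~(\ref{eq:tf}), because $G$ maps $L^2$ into $L^4$ and $L^4$ into continuous functions. Extend $U=\kappa G\psi$ to three dimensions, where it is harmonic off $\Omega$ and vanishes at infinity. A positive maximum of $U$ must be attained at a point $r_0\in\Omega$. The normal derivative there is a negative multiple of $\psi(r_0)$, so Hopf's lemma in the half-space gives $\psi(r_0)>0$. Thus $\max U<1$ and $\psi>0$. Then $U\ge0$ and $\psi\le1$.

Cut $\Omega$ into squares of side about $L^{-1/4}$. Let $\mathcal G$ be the event that in each square the empirical distribution function of $u_i/W$ is within $L^{-1/4}$ of the uniform one. The Dvoretzky-Kiefer-Wolfowitz inequality gives the stated probability.

Along a subsequence, $\mu/W+\frac12\to\alpha'$ and $n\to\rho$ weakly. Since $1/r$ is integrable, $\phi_i/W\to\kappa G\rho$ uniformly. Consistency gives $\rho=\Theta(\alpha'-\kappa G\rho)$, where $\Theta$ clips its argument to $[0,1]$. The function $\rho_0=\alpha\psi$ solves the same equation with $\alpha$ in place of $\alpha'$. Since $\Theta$ is increasing with slope at most one and $G\ge0$,
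\[
\|\rho-\rho_0\|^2\le\langle\rho-\rho_0,\ \alpha'-\alpha-\kappa G(\rho-\rho_0)\rangle\le(\alpha'-\alpha)\int(\rho-\rho_0).
\]
The right side vanishes under either hypothesis. So $\rho=\rho_0$, and $0<\rho_0<1$ forces $\alpha'=\alpha$.
\end{proof}

Fix $\mu$ in this range. Call $n$ \emph{typical} if it is consistent at $\mu$ for some realization in $\mathcal G$. The ground state is typical except with probability $e^{-L}$. There are at most $N_s$ peaks, so the other configurations can be ignored.

For a fixed typical $n$ put
\[
\sigma_i=1-2n_i,\qquad y_i=\sigma_i(u_i+\phi_i-\mu)/s .
\]
Reversing the occupations of a set $X$ adds the charge $q(X)=\sum_{i\in X}\sigma_i$. In units of $s$ it changes $\mathcal H-\mu N$ by
\begin{equation}
\E(X)=\sum_{i\in X}y_i+\sum_{\{i,j\}\subset X}\frac{\kappa\sigma_i\sigma_j}{r_{ij}},\qquad r_{ij}=|r_i-r_j|.
\end{equation}
Call $X$ \emph{stable} if $\E(B)\ge0$ for all $B\subset X$. These are the Efros-Shklovskii conditions \cite{es}, taken to all orders. Let $S$ be the event that the whole system is stable, which says that $n$ is the ground state.

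Since $n$ is fixed, $y_i$ depends on $u_i$ alone. Given that $n$ is consistent, the $y_i$ are therefore independent and uniform on intervals $[0,\ell_i]$. By Lemma~\ref{lem:tf}, $\ell_i/L^2=\alpha\psi(r_i)+o(1)$ at filled sites and $\ell_i/L^2=1-\alpha\psi(r_i)+o(1)$ at empty ones. Given that $n$ is the ground state, the $y_i$ have this product law conditioned on $S$.

Let $F(q)$ be the minimum of $\E(X)$ over sets of charge $q$, and let $m\ge0$ be the charge of the minimizer of $\E(X)-q(X)$. Raising $\mu$ by $s$ adds $m$ electrons. Their contribution to the histogram of $\Delta$, tested against a continuous function $g$ on $[-\infty,\infty]$, is
\begin{equation}\label{eq:Ng}
\mathcal N_g=\sum_{q=1}^m g\big(F(q+1)-2F(q)+F(q-1)\big).
\end{equation}

We next discard the \emph{deep} sites, those with $y_i>\ell_i/2$. Let $\mathcal T$ be the event that at most $L^{3/2}$ sites have $y_i\le(2\bar\kappa+2)L$. The mean number of such sites is $O(L)$, so $\mathcal T$ fails with probability at most $e^{-L}$. Smearing each charge over a sphere of radius $1/2L$, as Onsager did \cite{onsager}, gives $\E(X)\ge\sum_X(y_i-\kappa L)$. On $\mathcal T$, any $X$ with $\E(X)\le L^{1/4}|X|$ therefore has $|X|\le3L^{3/2}$. Its potential at any site is at most $CL|X|^{1/2}\le CL^{7/4}$, so deleting a deep site from it lowers $\E$ by at least $cL^2$.

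This has two consequences on $\mathcal T$. First, $S$ is equivalent to stability of the sites that are not deep. Second, in a stable system no such $X$ contains a deep site. By Harris's inequality, conditioning on either kind of stability only makes $\mathcal T$ more likely. Discarding the deep sites thus changes the conditioned law by at most $e^{-L}$. It also leaves unchanged both $m$ and every $F(q)\le L^{1/4}$, which is enough by Step 2 of Sec.~\ref{sec:limit}.

The remaining $y_i$ can be realized as the lowest point of a Poisson process of intensity $dy/(\ell_i-y)$ on $[0,\ell_i/2]$. Including the higher points changes nothing, because two points on one site have infinite repulsion and the lowest point is always the cheapest.

We have arrived at a Poisson process $\eta$ of \emph{levels} $z=(r,\sigma,y)$, with a finite intensity $\Lambda$. Write $\PP$ for its law and $\QQ=\PP(\,\cdot\,|S)$. For each sign $\sigma$,
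\begin{equation}\label{eq:adm}
\Lambda\le C_0\,\omega(dr)\,dy,\qquad \omega\{r':0<|r'-r|\le\rho\}\le8\rho^2,
\end{equation}
where $\omega$ is a probability measure, here the uniform one on the lattice. Call any such ensemble with coupling at most $\bar\kappa$ \emph{admissible}. Call a sequence of them \emph{regular} if the couplings converge and $\Lambda\to d^2r\,dy$ weakly on bounded ranges of $y$. Lemma~\ref{lem:tf} shows that the lattice ensembles are regular along every sequence of typical $n$. So are the \emph{continuum ensembles}, in which $\Lambda=d^2r\,dy$ on $y\le M$ and $M\to\infty$.

We use three standard facts about Poisson processes \cite{last,janson}. Write $\int dX=\sum_k\frac1{k!}\int\Lambda^{k}$.
\begin{itemize}
\item \emph{Mecke's formula:} $\mathbb E\sum_{X\subset\eta}f(X,\eta\setminus X)=\int dX\,\mathbb Ef(X,\eta)$. Since subsets of stable sets are stable, for $f\ge0$ it gives
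\begin{equation}\label{eq:mecke}
\mathbb E_\QQ\sum_{X\subset\eta}f(X)\le\int dX\,f(X)\,1[X\text{ stable}].
\end{equation}
\item \emph{Harris's inequality:} events that are preserved by deleting points are positively correlated. In particular, if a family of forbidden sets occurs $p$ times on average, none occurs with probability at least $e^{-p}$.
\item \emph{Janson's inequality:} for a family of forbidden pairs this probability is at most $\exp(-p+\frac12\int d(z)^2\Lambda(dz))$. Here $d(z)$ is the $\Lambda$-measure of the forbidden partners of $z$. The Poisson form follows from the discrete one by division into small cells.
\end{itemize}

\subsection{Counting excitations}

The main difficulty is to control rearrangements of arbitrarily many electrons at arbitrary $\kappa$. Call $X$ \emph{minimal unstable} if $\E(X)<0$ and all its proper subsets are stable. Let $p_3$ be the mean number, under $\PP$, of such sets with at least three levels.

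\begin{lemma}\label{lem:count}
The following hold uniformly over admissible ensembles.

(i) For $\lambda\ge1$ there is $\beta_0(\lambda)\in(0,1]$ such that, for $\beta\le\beta_0$,
\[
\int dX\,1[X\text{ stable}]\,\lambda^{|X|}e^{-\beta\E(X)}\le e^{C\lambda/\beta}.
\]

(ii) $p_3\le C$.

(iii) The part of $p_3$ due to sets containing a level with $y>K$ tends to zero as $K\to\infty$. For fixed $E$, so does the measure of the stable sets with $\E\le E$ that contain such a level.
\end{lemma}

\begin{proof}
(i) We first screen the interaction by averaging over random partitions, an idea from the theory of Coulomb gases \cite{cly}. Cut the plane by isotropic Poisson lines, so that two points at distance $r$ share a cell with probability $e^{-\theta r}$. Let $\E_\theta$ be the energy with interaction $V_{ij}=\kappa\sigma_i\sigma_je^{-\theta r_{ij}}/r_{ij}$. Then $\E_\theta(B)$ is the average of $\sum_{\rm cells}\E(B\cap\text{cell})$. If $X$ is stable, it follows that $\E_\theta(B)\ge0$ for all $B\subset X$. The kernel $(1-e^{-\theta r})/r=\int_0^\theta e^{-\tau r}d\tau$ is positive definite, so with $k=|X|$,
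\[
\E(X)\ge\E_\theta(X)-\kappa\theta k/2 .
\]

Fix the positions and signs. Put $c_{ij}=|V_{ij}|$ and $f_i=y_i+\frac12\sum_{j\ne i}V_{ij}$. Then $\E_\theta(X)=\sum_if_i$, and $\E_\theta(B)\ge0$ implies
\begin{equation}\label{eq:poly}
\sum_{i\in B}f_i\ge-\frac12\sum_{i\in B,\,j\in X\setminus B}c_{ij}.
\end{equation}
Let $I(c)$ be the integral of $\exp(-\beta\sum f_i)$ over the region where Eq.~(\ref{eq:poly}) holds for all $B$. We claim that
\begin{equation}\label{eq:forest}
I(c)\le\sum_{\text{spanning forests}}\beta^{-\#\text{trees}}\prod_{\text{edges}}c_{ij}.
\end{equation}
This is a version of the volume formula for graphical zonotopes \cite{postnikov}. To prove it, fix $f_1+f_2$ and all the other $f_i$. The sets $B$ that separate 1 from 2 confine $f_1$ to an interval, which is longer by at most $c_{12}$ than it is when $c_{12}=0$. The other sets $B$ give the constraints for the system with 1 and 2 merged. Hence
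\[
I(c)\le I(c|_{c_{12}=0})+c_{12}\,I(\text{merged}).
\]
The forest sum obeys this recursion with equality. Both sides of Eq.~(\ref{eq:forest}) equal $\beta^{-k}$ when $c=0$, so the claim follows by induction.

By Eq.~(\ref{eq:adm}), $\int c_{ij}\,\omega(dr_j)\le16\kappa/\theta$. Integrate each tree leaf by leaf, and recall that there are $k^{k-2}$ trees on $k$ points. With $A=2C_0\lambda e^{\beta\kappa\theta/2}$, the integral in (i) is at most
\[
\exp\Big[\frac1\beta\sum_{k\ge1}\frac{k^{k-2}}{k!}A^k\Big(\frac{16\kappa}{\theta}\Big)^{k-1}\Big].
\]
Take $\theta$ to be a large multiple of $\lambda$ and $\beta_0=1/(\bar\kappa\theta)$. Then $A\le4C_0\lambda$ and $16eA\kappa/\theta\le\frac12$, and the series is at most $2eA$.

(ii) Let $X$ be minimal unstable, with diameter $\delta_X$. The projections of its points on a diameter leave a gap of length at least $\delta_X/k$. The two parts on either side of this gap have nonnegative energy, so $\E(X)\ge-\kappa k^3/\delta_X$.

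Fix all the variables except $y_1$, and let $y_1^*$ be the value at which $\E(X)=0$. The values of $y_1$ that make $X$ minimal unstable lie within $\kappa k^3/\delta_X$ of $y_1^*$. If there are any, then $X$ is stable for all $y_1\ge y_1^*$. The volume in $y$ of the minimal unstable sets is therefore at most
\[
\frac{\beta\kappa k^3}{\delta_X}\int d^ky\,1[X\text{ stable}]\,e^{-\beta\E(X)}.
\]
Apply Eq.~(\ref{eq:forest}), and extend each forest to a spanning tree. For $k\ge3$ this tree has two edges $e,e'$, and $1/\delta_X\le(r_er_{e'})^{-1/2}$. Since $r^{-3/2}$ is integrable, these two factors multiply the bound in (i) by a constant only. Taking $\lambda=2$ absorbs the factor $k^3$.

(iii) The series over $k$ are dominated, so we may fix $k$. In both cases $\E(X)\le E$ and $\E(X\setminus i)\ge0$, with $E=0$ in the first case. Hence $y_i\le E+\sum_j\kappa/r_{ij}$. If $y_i>K$, two points of $X$ are within $\kappa k/(K-E)$ of each other. The $\omega^k$-measure of such positions tends to zero. The bounding integrands are products, along a tree, of functions no more singular than $r^{-3/2}$, so they are bounded in $L^{5/4}$. H\"older's inequality completes the proof.
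\end{proof}

Unstable pairs must be treated separately, because their mean number diverges logarithmically. They are pairs of opposite sign with $y+y'<\kappa/|r-r'|$. By Eq.~(\ref{eq:adm}), the measure of the unstable partners of a level satisfies
\[
d(z)\le C/(1+y),\qquad\text{so that}\qquad J=\tfrac12\int d(z)^2\Lambda(dz)\le C .
\]
For a region $A$ of levels, let $p(A)$ be the mean number of unstable pairs inside $A$. Let $\tilde p(A)$ be the mean number with at least one member in $A$. An unstable system contains a minimal unstable set, so the inequalities of Harris and Janson give
\begin{equation}\label{eq:sandwich}
e^{-p(A)-p_3}\le\PP(\eta\cap A\text{ stable})\le\PP(\text{no unstable pair in }A)\le e^{-p(A)+J}.
\end{equation}
Applying this to the complement of $A$ and to the whole space, we obtain
\begin{equation}\label{eq:void}
\QQ(\eta\cap A=\emptyset)\le\exp\big[-\Lambda(A)+\tilde p(A)+J+p_3\big].
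\end{equation}

We need two facts about $\tilde p$. First, $\tilde p(A)\le C\ln(2+Y)$ if $A\subset\{y\le Y\}$. Second, let $A$ consist of the empty levels with $y\le b$ and the filled levels with $y\le x-b$. Then
\begin{equation}\label{eq:pD}
\Lambda(A)\to x,\qquad\tilde p(A)\to D(x)
\end{equation}
along every regular sequence. Indeed, for $v=\kappa/|r-r'|$, the part of the triangle $y+y'<v$ that involves $A$ has area $\frac12[v^2-(v-x)_+^2]=\int_0^x(v-y)_+dy$. Partners with $y'>K$ contribute at most $Cx/K$, which justifies the limit.

\subsection{The limit law}\label{sec:limit}

Let $\xi$ be the set of levels with $y\le K$. Let $\QQ_K$ be its law conditioned only on its own stability.

\emph{Step 1: the law of $\xi$ under $\QQ$ approaches $\QQ_K$ in total variation as $K\to\infty$, uniformly over admissible ensembles.}

Write $S=\{\xi\text{ stable}\}\cap\mathcal C\cap\mathcal R$. Here $\mathcal C$ excludes the unstable pairs that reach above $K$, and $\mathcal R$ excludes the larger minimal unstable sets that do so. By Harris's inequality and Lemma~\ref{lem:count}(iii), $\mathcal R$ has probability $1-o(1)$ given the other two events. It remains to remove $\mathcal C$.

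Let $T(z)$ be the set of unstable partners of $z$ above $K$, so that $\Lambda(T(z))\le C/K$. Let $v$ be the measure of $T=\bigcup_{z\in\xi}T(z)$. Let $w$ be the probability that there is no unstable pair with both levels above $K$. Given $\xi$, the event $\mathcal C$ requires that $T$ be empty and that no such pair lie outside $T$. The mean number of such pairs meeting $T$ is at most $Cv/K$. By Harris's inequality, for $Cv<K$,
\[
e^{-v}\le\PP(\mathcal C\,|\,\xi)/w\le e^{-v}/(1-Cv/K),
\]
and the middle expression never exceeds one.

Now $v_1-v_2\le v\le v_1$, where $v_1=\sum_{z\in\xi}\Lambda(T(z))$ and $v_2$ is the sum of the pairwise overlaps. By Eq.~(\ref{eq:mecke}), the mean of $v_2$ under $\QQ_K$ is at most $\int_{y>K}d(z)^2\Lambda(dz)\le C/K$. Under $\PP$, $v_1$ is a Poisson sum with terms at most $C/K$ and mean $\bar v\le C$. Bernstein's inequality gives $\PP(|v_1-\bar v|>K^{-1/3})\le2e^{-cK^{1/3}}$. This bound survives the conditioning, because $\PP(\xi\text{ stable})\ge K^{-C}$ by Eq.~(\ref{eq:sandwich}).

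Thus $\PP(\mathcal C\,|\,\xi)/w$ is bounded, and with $\QQ_K$-probability $1-o(1)$ it is within $o(1)$ of the constant $e^{-\bar v}\ge c$. This proves Step 1.

\emph{Step 2: $\mathcal N_g$ can be computed from $\xi$.}

The minimizer $X$ that defines $m$ has $\E(X)\le m\le|X|$. So $\lambda^m\le(e\lambda)^{|X|}e^{-\beta\E(X)}$, and Eq.~(\ref{eq:mecke}) and Lemma~\ref{lem:count}(i) give
\begin{equation}\label{eq:moments}
\mathbb E_\QQ\lambda^m\le C_\lambda\qquad\text{for every }\lambda\ge1 .
\end{equation}
The same bound holds for $m$ computed from $\xi$, under $\QQ$ or $\QQ_K$. Hence $\mathcal N_g$ is uniformly integrable, and we may assume $m\le k$ for a large fixed $k$.

Choose $k+1$ separated squares in $\Omega$. By Eq.~(\ref{eq:void}), far along a regular sequence each of them contains an empty level with $y\le Y$, except with probability $C_kY^Ce^{-c_kY}$. So with probability close to one, $0\le F(q)\le E$ for $0\le q\le k+1$, where $E\ge k$ is a large constant. By Lemma~\ref{lem:count}(iii), all sets with $\E\le E$ lie in $\xi$ with probability tending to one as $K\to\infty$. Then $\mathcal N_g(\eta)=\mathcal N_g(\xi)$.

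\emph{Step 3: convergence.}

At fixed $K$, the process $\xi$ converges along a regular sequence to the Poisson process of intensity $d^2r\,dy$. Stability and $\mathcal N_g$ are almost surely continuous at the limit. So the mean of $\mathcal N_g$ under $\QQ_K$ tends to its continuum value $I_K$. Steps 1 and 2 give
\[
\limsup|\mathbb E_\QQ\mathcal N_g-I_K|\to0\qquad(K\to\infty).
\]
Hence $I_K$ converges to a limit $\Pi(g)$, and $\mathbb E_\QQ\mathcal N_g\to\Pi(g)$ along every regular sequence. By Step 2 the measure $\Pi$ has no mass at $\pm\infty$. The same proof, with $\mu$ raised by $xs$ and with the indicator of $m=0$ as the observable, gives the existence of $\Phi_\kappa(x)$.

Since the sequence was arbitrary, the convergence is uniform in $\mu$ and in the typical $n$. By Lemma~\ref{lem:tf}, the range $[\nu_1N_s,\nu_2N_s]$ is swept out, up to $o(N_s)$ electrons, by $(\nu_2-\nu_1)N_s/\bar\psi$ consecutive steps of length $s$ in $\mu$. Summing over these steps gives
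\[
P^{(L)}\to P_\kappa=\Pi/\bar\psi .
\]
At $\kappa=0$, $F(q)$ is the sum of the $q$ lowest empty levels. Equation~(\ref{eq:Ng}) then lists the spacings of a Poisson process of unit density. This proves part (a).

\subsection{Gap probability and positive tail}

We are now free to use the continuum ensembles. Shifting $x$ by one changes only the constants in part (c), so we need not distinguish open from closed half-lines in the limit. All our lower bounds come from one lemma.

\begin{lemma}\label{lem:insert}
Let $Z$ be a fixed finite set of levels, let $a\le0\le b$, and put $x=b-a$. Let $\mathcal A_Z$ be the event that
\[
\E(B\cup X)\ge\E(B)+\max\{a\,q(X),\,b\,q(X)\}\qquad\text{for all }B\subset Z,\ X\subset\eta .
\]
In the continuum ensembles, as $M\to\infty$,
\[
\PP(\mathcal A_Z)/\PP(S)\ge\exp\big[-x+D(x)-8\kappa|Z|-2^{|Z|+1}p_3-J-o(1)\big],
\]
where $p_3$ and $J$ are evaluated at $M=\infty$.
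\end{lemma}

\begin{proof}
Let $U_B$ be the potential of the charges in $B$. Then $|U_B|\le U^*=\sum_{j\in Z}\kappa/|r-r_j|$ and $\int U^*\le4\kappa|Z|$. Require that there be no empty level with $y\le b+U^*$ and no filled level with $y\le|a|+U^*$. This has probability at least $e^{-x-8\kappa|Z|}$.

For $B\subset Z$ and $\mu'\in\{a,b\}$, shift the other levels to $y+\sigma(U_B-\mu')\ge0$. The event $\mathcal A_Z$ holds if all $2^{|Z|+1}$ shifted systems are stable. Each has intensity at most $d^2r\,dy$, so it has on average at most $p_3$ minimal unstable sets of three or more levels.

A pair that is unstable in any of the shifted systems is unstable for the energies $y-U^*$. These exceed $b$ for empty levels and $|a|$ for filled ones. By Eq.~(\ref{eq:pD}), the mean number of such pairs is at most $p-D(x)+o(1)$, where $p$ is the mean number of all unstable pairs. Apply Harris's inequality and divide by $\PP(S)\le e^{-p+J}$.
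\end{proof}

For part (b), take $Z=\emptyset$ and $[a,b]=[0,x]$. Then $\mathcal A_Z$ says that the system is stable and that no peak occurs, which bounds $\Phi_\kappa$ from below. If no peak occurs, there is no empty level with $y\le x$, so Eqs.~(\ref{eq:void}) and (\ref{eq:pD}) bound $\Phi_\kappa$ from above. Together they give Eq.~(\ref{eq:gap}) with $R=J+2p_3$. Rescaling $y$ by $\kappa$ shows that $J\propto\kappa^3$, and that the $k$-level term of $p_3$ is proportional to $\kappa^k$. Hence $R=O(\kappa^3)$.

For the lower bound in Eq.~(\ref{eq:right}), let $Z$ be one empty level with $y_0\in(0,1)$, and take $[a,b]=[0,x+1]$. On $\mathcal A_Z$ the system $Z\cup\eta$ is stable, with $m\ge1$, $F(1)=y_0$ and $F(2)\ge y_0+x+1$. The term $q=1$ of Eq.~(\ref{eq:Ng}) therefore has $\Delta>x$. The set $Z$ is the minimizer of charge one, so no configuration is counted twice. Mecke's formula gives
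\[
\Pi(\Delta>x)\ge\liminf_{M\to\infty}\int dZ\,\frac{\PP(\mathcal A_Z)}{\PP(S)}\ge c\,x^{\pi\kappa^2}e^{-x}.
\]

For the upper bound we return to the lattice. By the variational principle, $\Delta_2(N)$ is at most the gap between the filled and empty Hartree levels of the $N$-electron ground state. If $\Delta>x+1$, this gap contains $[\mu,\mu+xs]$ for some $\mu\in s\mathbb Z$. On $\mathcal G$, Lemma~\ref{lem:tf} confines this $\mu$ to $O(N_s)$ values in the allowed range.

Fix such a $\mu$ and a typical $n$, and let $w_n$ be the probability that $n$ is consistent at $\mu$. A ground state at fixed $N$ has no unstable pair. By Eqs.~(\ref{eq:sandwich}) and (\ref{eq:pD}), the probability that $n$ is such a ground state, with this gap, is at most
\[
C\,e^{-x+D(x)+o(1)}\;w_n\PP(S).
\]
Now $w_n\PP(S)$ is, up to a factor $1+o(1)$, the probability that $n$ is the ground state of $\mathcal H-\mu N$. These probabilities sum to at most one. Summing over $n$ and $\mu$, and dividing by $(\nu_2-\nu_1)N_s$, gives the upper bound in Eq.~(\ref{eq:right}).

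\subsection{Negative tail}

\emph{Lower bound.} We use the cluster of Di Marino, Lewin and Nenna \cite{dln}. It has unit coupling and sites at $(\pm0.7,0)$, $(\pm1.7,0)$ and $(0,\pm\sqrt{0.51})$. The site energies of these three pairs are $-2.1665$, $-1.4109$ and $-1.9934$. The ground state energies for $N=1,\dots,6$ are
\[
-2.1665,\quad-3.6187,\quad-3.6129,\quad-3.6450,\quad-2.3949,\quad-0.4304 .
\]
For $N=2$ the first pair is filled, and for $N=4$ the other four sites are filled. Listing the configurations shows that the next energies in these two sectors are $-3.29$ and $-3.36$.

Choose the chemical potential at which $N=2$ and $N=4$ are degenerate, and take $N=2$ as the reference state. We obtain a set $Z$ of six levels with $q(Z)=2$ and $\E(Z)=0$. Every other nonempty $B\subset Z$ has $\E(B)>0.018$.

Put $h=(x+1)/2$. Shrink the cluster to a size $c\kappa/h$, and scale its energies by the corresponding Coulomb factor. Let one position be free, and vary the other five over regions of diameter $c'\kappa/h$. Vary five of the energies over intervals of length $c'h$, and tune the sixth so that $0<\E(Z)<1$. For small $c$ and $c'$, all the other nonempty subsets have $\E(B)\ge h$. These clusters have measure at least $c''h^{-10}h^5$.

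Apply Lemma~\ref{lem:insert} with $[a,b]=[-h,h]$. On $\mathcal A_Z$ the system $Z\cup\eta$ is stable, $m\ge1$, and $Z$ is the minimizer of charge two. A set $B\cup X$ of charge one has either $q(X)=\pm1$ or $B\ne\emptyset,Z$. In both cases its energy is at least $h$. Hence $F(2)-2F(1)<1-2h=-x$. Mecke's formula gives the lower bound in Eq.~(\ref{eq:left}).

\emph{Upper bound.} We work in a continuum ensemble with $M>x^3$. Fix a small $\delta$, then a much smaller $\delta'$, and let $x$ be large. Cut $\Omega$ into $\lceil\sqrt x\,\rceil^2$ equal square cells. We first remove three exceptional events.

(1) By Eq.~(\ref{eq:moments}), the event $m>\delta'x$ contributes at most $e^{-2x}$ to the mean of $m$.

(2) The cells with both indices odd do not touch one another, and they cover at least a quarter of $\Omega$. By Eq.~(\ref{eq:void}), the probability that half of them contain no empty level with $y\le32x$ is at most $2^xx^Ce^{-4x}\le e^{-2x}$. Otherwise there are $x/8$ such levels at mutual distances of at least $1/\lceil\sqrt x\,\rceil$. Any $q$ of them have energy at most $32xq+C\sqrt x\,q^{3/2}$. Hence
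\[
0\le F(q)\le E_*=C\delta'x^2\qquad\text{for }0\le q\le\delta'x+1 .
\]

(3) Apply Eq.~(\ref{eq:mecke}) and Lemma~\ref{lem:count}(i) with $\lambda=e^{4/\delta}$ and $\beta=\sqrt{\lambda/\delta'}/x$. The probability that some set has $\E(X)\le E_*$ and $|X|>\delta x$ is at most $\exp(-4x+C\sqrt{\lambda\delta'}\,x)$. For small $\delta'$ this is below $e^{-2x}$.

Outside these events, suppose that some term $q\le m$ has $\Delta<-x$. Put $a_+=F(q+1)-F(q)$ and $a_-=F(q)-F(q-1)$, so that $a_--a_+>x$. Let $X_\pm$ be the minimizers of charge $q\pm1$, which have at most $\delta x$ levels each. Let $U^*(r)=\sum_{j\in X_+\cup X_-}\kappa/|r-r_j|$.

Consider a level outside $X_+\cup X_-$, with signed energy $\epsilon=\sigma y$. If it is empty, adding it to $X_-$ gives a set of charge $q$, so $\epsilon\ge a_--U^*(r)$. If it is filled, adding it to $X_+$ gives a set of charge $q$, so $\epsilon\le a_++U^*(r)$. No such level can therefore satisfy
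\begin{equation}\label{eq:forbidden}
a_++U^*(r)<\epsilon<a_--U^*(r).
\end{equation}

Discard the cells that contain a point of $X_\pm$, together with their neighbors. There are at most $18\delta x$ of them. On each remaining cell $U^*$ varies by less than a factor of three, and $\int U^*\le8\kappa\delta x$. So after discarding at most $C\sqrt\delta\,x$ cells in all, we have $U^*\le\sqrt\delta\,x$ on the rest.

By Eq.~(\ref{eq:forbidden}), the cells we keep contain no level in an energy interval of length $(1-2\sqrt\delta)x-1$. This interval can be taken to have an integer left endpoint and to lie in $[-x^3,x^3]$. There are $O(x^3)$ choices for it, and $e^{\varepsilon(\delta)x}$ choices for the discarded cells, where $\varepsilon(\delta)\to0$ as $\delta\to0$. By Eq.~(\ref{eq:void}), each choice has probability at most $x^Ce^{-(1-C\sqrt\delta)x}$. Therefore
\[
\Pi(\Delta<-x)\le x^Ce^{-2x}+x^C\exp\big[-(1-C\sqrt\delta-\varepsilon(\delta))x\big].
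\]
Since $\delta$ is arbitrary, this completes the proof of the theorem. \hfill$\square$

\section{Statistics Plot}\label{sec:phase}

The theorem fixes the upper part of the classical axis of the statistics plot.

For $W\gg\sqrt{N_s}$ the CELS are Poisson. This includes the range $\sqrt{N_s}\ll W\ll N_s$, which Ref.~\cite{tsau} assigned to the two-sided exponential regime. The estimate made there compares $s$ with the nearest-neighbor energy $e^2/a$. The levels closest to the Fermi energy are typically a distance $La$ apart, so the relevant energy is $e^2/La$. The crossover found numerically in Ref.~\cite{tsau}, $W=0.75N_s$ at $L=20$, is also $W=15L$. One lattice size cannot distinguish the two scalings.

For $W\sim\sqrt{N_s}$ the CELS follow $P_\kappa$. The two-sided exponential of Ref.~\cite{tsau} is correct for the tails, in the sense that
\[
\lim_{x\to\infty}\frac{\ln P_\kappa(\Delta>x)}{x}=\lim_{x\to\infty}\frac{\ln P_\kappa(\Delta<-x)}{x}=-1\qquad\text{for all }\kappa>0 .
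\]
It is not the exact law, because of the factor $x^{\pi\kappa^2}$. Equation~(\ref{eq:right}) also rules out the Poisson, Gaussian and Wigner-Dyson forms for every $\kappa>0$. For small $\kappa$, the expression $\Phi_\kappa(x)\approx\exp[-x+D(x)]$ is an interpolation formula with no fitted parameters and a controlled error.

The theorem does not cover $W\ll\sqrt{N_s}$, which includes the fixed-$W$ regime of Ref.~\cite{kps}. It does not exclude a Gaussian decay over an intermediate range of $x$ at large $\kappa$. It does show that at finite $\kappa$ the distribution has no termination point and that its far tails are exponential.

\section{Relation to Experiments}\label{sec:experiments}

For a square island of side $\mathcal L$ with a density of localized states $g_0$, the parameters are $s=1/g_0\mathcal L^2$ and $\kappa=g_0e^2\mathcal L$. Here $e^2$ includes the dielectric constant. By Lemma~\ref{lem:tf}, the mean distance between peaks is $s/\bar\psi$, which contains the charging energy. The decay constant of the tails is $s$ alone. The tail therefore measures $g_0$, and its power-law prefactor gives a second determination of $\kappa$.

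The function $\Phi_\kappa$ can be read directly from a gate voltage sweep. A negative $\Delta_2$ appears in such a sweep as a merging of peaks \cite{raikh}, and its weight may be very small. These statements apply to insulating islands with no nearby screening gate. The ballistic dots of Ref.~\cite{patel} lie outside the model, so we do not claim to explain their tails.

\section{Conclusion}\label{sec:conclusion}

We have shown that the CELS of a strongly disordered classical dot have a scaling limit governed by $\kappa=L/W$. This places the crossover to Poisson statistics at $W\sim\sqrt{N_s}$. Throughout the crossover both tails are exponential, with a decay constant equal to the bare level spacing, and the positive tail carries the exact exponent $\pi\kappa^2$. The power-law prefactor of the negative tail, the limit $\kappa\to\infty$, fillings above $\nu_*$, and the effect of hopping remain open.

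\end{document}
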